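# Entropic Gromov-Wasserstein between Gaussian Distributions via Linear Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formula of Le et al. (2022) for the entropic inner product Gromov-Wasserstein (IGW) problem between centered Gaussian distributions, in all dimensions and for every regularization parameter. Regressing one vector on the other writes the objective as a constant, the trace of a product of two positive matrices, and a Kullback-Leibler divergence. The resulting bound is sharp once the small variances are raised to a suitable level. The argument needs no canonical correlations, no block determinant, no multi-matrix trace inequality and no scalar optimization. It also determines all optimal plans and yields the unbalanced formula.

## 1. Introduction

The Gromov-Wasserstein distance (Mémoli, 2011) compares measures on different spaces through their internal geometry. In computations it is commonly regularized by an entropy term (Peyré et al., 2016). The regularized problem is still non-convex, and few exact solutions are known.

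Centered Gaussians with the inner product cost are one solvable case. Without regularization, the value was found by Salmona et al. (2021). Dandapanthula et al. (2025) extended it to Hilbert spaces with a short argument based on von Neumann's inequality for two operators. The regularized problem was solved by Le et al. (2022, Theorem 3.1). They reduce to Gaussian plans, express the entropy through canonical correlations, and align these correlations with the two covariance spectra by a four-matrix extension of von Neumann's inequality (Kristof, 1969). We know of no later simplification of their proof.

**Our contribution.** We show that the alignment of three spectra can be avoided altogether.

**1. Balanced Gaussian measures:** We derive the full theorem of Le et al. from one identity for the regression residual and one rescaling of coordinates. The only matrix inequality involved is the one already present in the unregularized problem, and we include its short proof.

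**2. Optimal plans:** The equality cases show that the optimal plan is unique up to the orthogonal symmetries of the marginals.

**3. Unbalanced Gaussian measures:** Our bound uses only the second moments of the marginals. It therefore also gives the unbalanced theorem of Le et al. We do not revisit their barycenter results.

**Paper organization.** Section 2 sets up the problem. Section 3 states the main theorem and the identity behind it, and compares the method with earlier work. Section 4 treats unbalanced measures, and Section 5 concludes. Appendix A contains the complete proof of the main theorem. The two further results are proved in Appendix B.

**Notation.** We write $\|\cdot\|$ for the Frobenius norm, $\lambda_k(A)$ for the $k$-th largest eigenvalue of a symmetric matrix $A$, and $[x]^+=\max\{x,0\}$. For finite positive measures, $\mathrm{KL}(\alpha\|\beta)=\int\log\frac{d\alpha}{d\beta}\,d\alpha-\int d\alpha+\int d\beta$, with value $+\infty$ unless $\alpha\ll\beta$. For $x,\delta>0$, put
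$$\Psi(x)=x-1-\log x,\qquad \Phi_\delta(x)=\delta\,\Psi\big(\max\{x/\delta,1\}\big)=[x-\delta]^+-\delta\,[\log(x/\delta)]^+ .$$

## 2. Preliminaries

In this section, we express the objective through second moments and recall a classical trace inequality.

### 2.1. Inner product Gromov-Wasserstein

For a positive measure $\pi$ on $\mathbb R^m\times\mathbb R^n$, let
$$c(\pi)=\iint\big[\langle x,x'\rangle-\langle y,y'\rangle\big]^2\,d\pi(x,y)\,d\pi(x',y').$$

**Definition 2.1 (Entropic IGW).** Let $\Pi(\mu,\nu)$ be the set of couplings of probability measures $\mu$ and $\nu$. For $\varepsilon>0$,
$$\mathsf{IGW}_\varepsilon(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\ c(\pi)+\varepsilon\,\mathrm{KL}(\pi\|\mu\otimes\nu).$$

**Second moments:** Let $(X,Y)\sim\pi$ be square integrable, and set
$$A=\mathbb E[XX^\top],\qquad B=\mathbb E[YY^\top],\qquad K=\mathbb E[XY^\top].$$
When $A$ and $B$ are positive definite, define
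$$p_\pi=\mathcal N(0,A)\otimes\mathcal N(0,B),\qquad F_\delta(\pi)=\|K\|^2-2\delta\,\mathrm{KL}(\pi\|p_\pi)\in[-\infty,\infty).$$
An independent copy $(X',Y')$ satisfies $\mathbb E[\langle X,X'\rangle\langle Y,Y'\rangle]=\sum_{i,j}(\mathbb E X_iY_j)^2=\|K\|^2$. The other two terms of $c(\pi)$ expand in the same way, as in Salmona et al. (2021) and Le et al. (2022). Hence
$$c(\pi)+4\delta\,\mathrm{KL}(\pi\|p_\pi)=\operatorname{tr}(A^2)+\operatorname{tr}(B^2)-2F_\delta(\pi).\tag{1}$$
If $\pi$ couples centered Gaussians $\mu$ and $\nu$, then $p_\pi=\mu\otimes\nu$. Our task is thus to maximize $F_{\varepsilon/4}$.

**Invariance:** Each term of (1) is unchanged when $X$ and $Y$ are transformed by orthogonal matrices. We may therefore take $A$ and $B$ diagonal, with non-increasing entries.

### 2.2. The trace of a product of two matrices

**Lemma 2.2 (Trace rearrangement).** Positive semidefinite $d\times d$ matrices $W$ and $B$ satisfy
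$$\operatorname{tr}(WB)\le\sum_{k=1}^d\lambda_k(W)\lambda_k(B).$$

This is the simplest case of the inequality of von Neumann (1937). The standard proof by summation by parts is given in Appendix A.1.

## 3. Entropic IGW between balanced Gaussians

This section presents the closed form and the identity from which we derive it. By symmetry, assume $m\ge n$. Let
$$\Sigma_\mu=\operatorname{diag}(a_1,\dots,a_m),\qquad \Sigma_\nu=\operatorname{diag}(b_1,\dots,b_n),\tag{2}$$
where $a_1\ge\dots\ge a_m>0$ and $b_1\ge\dots\ge b_n>0$.

**Theorem 3.1 (Closed form of entropic IGW; Le et al., 2022).** Let $\mu=\mathcal N(0,\Sigma_\mu)$ and $\nu=\mathcal N(0,\Sigma_\nu)$. For every $\varepsilon>0$,
$$\mathsf{IGW}_\varepsilon(\mu,\nu)=\operatorname{tr}(\Sigma_\mu^2)+\operatorname{tr}(\Sigma_\nu^2)-2\sum_{k=1}^n\Big[a_kb_k-\frac\varepsilon4\Big]^++\frac\varepsilon2\sum_{k=1}^n\Big[\log(a_kb_k)-\log\frac\varepsilon4\Big]^+ .$$
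Every optimal plan is a centered Gaussian measure, and the infimum is attained by
$$\pi^*=\mathcal N\left(0,\begin{pmatrix}\Sigma_\mu&K^*\\ (K^*)^\top&\Sigma_\nu\end{pmatrix}\right),\qquad K^*=\operatorname{diag}\Big(\sqrt{[a_kb_k-\varepsilon/4]^+}\Big)_{k=1}^n\in\mathbb R^{m\times n}.$$

**Remark 3.2.** Replacing $Y$ by $-Y$ preserves the objective, so $\pi^*$ is not the only optimizer when $K^*\neq0$. The optimizers are exactly the centered Gaussian couplings with cross-covariance $UK^*V^\top$, where $U$ and $V$ are orthogonal and commute with $\Sigma_\mu$ and $\Sigma_\nu$, respectively. See Appendix B.1.

*Proof sketch of Theorem 3.1.* Put $\delta=\varepsilon/4$. When $m=n$, Lemma 3.3 below and Lemma 2.2 give $F_\delta(\pi)\le\delta\sum_k\Psi(a_kb_k/\delta)$. This is the required bound if all the products $a_kb_k$ are at least $\delta$. In general, we append independent coordinates to $Y$, and stretch the coordinates with $a_kb_k<\delta$ until the product equals $\delta$, keeping both spectra ordered. This cannot decrease $F_\delta$, and each modified pair contributes $\Psi(1)=0$ to the bound. Appendix A.2 gives the details. ∎

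**Lemma 3.3 (Regression identity).** Let $\pi$ be a probability measure on $\mathbb R^d\times\mathbb R^d$ whose second moment matrices $A$ and $B$ are finite and positive definite, and let $\delta>0$. There are an orthogonal matrix $O$ and a centered Gaussian probability measure $q$ such that
$$F_\delta(\pi)=\operatorname{tr}(OAO^\top B)-\delta d-\delta\log\det(AB/\delta)-2\delta\,\mathrm{KL}(\pi\|q).\tag{3}$$

We prove Lemma 3.3 in Appendix A.3. The idea is that $\|K\|^2$ equals $\operatorname{tr}(WB)$ minus a weighted mean square error of the regression of $Y$ on $X$, with weight $W=OAO^\top$. The weight depends on the plan. However, the entropy estimate sees it only through $\det W=\det A$, which does not.

The central step of Le et al. (2022, Lemma 3.4) is the inequality $\|K\|^2\le\sum_k a_kb_k\kappa_k$, where the $\kappa_k$ are the squared canonical correlations. To use it, they first reduce to Gaussian plans and compute the joint determinant by a Schur complement, and afterwards optimize over each $\kappa_k$. We neither use nor reprove that inequality, and these three steps disappear with it. Gaussianity is read off from the last term of (3). What remains is Lemma 2.2, which is itself a limiting case of the theorem as $\varepsilon\to0$.

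Our ingredients have precedents. Bounding mutual information by comparison with a Gaussian channel is the idea of the Shannon lower bound (Shannon, 1959). Rate-distortion arguments were applied to Gaussian entropic transport by Reshetova et al. (2021). Polar factors are used by Mao and Zhang (2024) to pass from an inner product loss to a quadratic one, and by Yun (2025) for Gaussian entropic transport. The stretching step is in the spirit of reverse water-filling (Cover and Thomas, 2006, Chapter 10) and of channel enhancement (Weingarten et al., 2006). We have not seen identity (3), or its combination with stretching, elsewhere.

## 4. Entropic unbalanced IGW between unbalanced Gaussians

We now let $\mu=m_\mu\mathcal N(0,\Sigma_\mu)$ and $\nu=m_\nu\mathcal N(0,\Sigma_\nu)$, with masses $m_\mu,m_\nu>0$ and covariances as in (2). Following Séjourné et al. (2021), put $\mathrm{KL}^\otimes(\alpha\|\beta)=\mathrm{KL}(\alpha\otimes\alpha\|\beta\otimes\beta)$. For $\varepsilon,\tau>0$, define
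$$\mathsf{UIGW}_{\varepsilon,\tau}(\mu,\nu)=\inf_{\pi}\ c(\pi)+\tau\mathrm{KL}^\otimes(\pi_x\|\mu)+\tau\mathrm{KL}^\otimes(\pi_y\|\nu)+\varepsilon\mathrm{KL}^\otimes(\pi\|\mu\otimes\nu),$$
where $\pi$ ranges over finite positive measures and $\pi_x,\pi_y$ are its marginals. For $x,y>0$, let
$$h(x;a)=x^2+(\tau+\varepsilon)\Psi(x/a),\qquad g(x,y;a,b)=h(x;a)+h(y;b)-2\Phi_{\varepsilon/2}(xy).$$
Both functions attain their minima, because $2\Phi_{\varepsilon/2}(xy)\le x^2+y^2$ and $\Psi$ tends to infinity at $0$ and at $\infty$. Let $(x_k^*,y_k^*)$ minimize $g(\cdot,\cdot;a_k,b_k)$ for $k\le n$, and let $x_k^*$ minimize $h(\cdot;a_k)$ for $n<k\le m$. Denote the sum of these $m$ minima by $\Upsilon^*$.

**Theorem 4.1 (Closed form of entropic unbalanced IGW; Le et al., 2022).** We have $\mathsf{UIGW}_{\varepsilon,\tau}(\mu,\nu)=f(w_*^2)$, where
$$f(z)=z\Upsilon^*+\varepsilon\mathrm{KL}(z\|m_\mu^2m_\nu^2)+\tau\mathrm{KL}(z\|m_\mu^2)+\tau\mathrm{KL}(z\|m_\nu^2),$$
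$$w_*=(m_\mu m_\nu)^{\frac{\tau+\varepsilon}{2\tau+\varepsilon}}\exp\Big\{-\frac{\Upsilon^*}{2(2\tau+\varepsilon)}\Big\},$$
and $\mathrm{KL}(z\|v)=z\log(z/v)-z+v$ for scalars. The infimum is attained by $w_*\bar\pi^*$, where $\bar\pi^*$ is the centered Gaussian with
$$A=\operatorname{diag}(x_k^*)_{k=1}^m,\qquad B=\operatorname{diag}(y_k^*)_{k=1}^n,\qquad K=\operatorname{diag}\Big(\sqrt{[x_k^*y_k^*-\varepsilon/2]^+}\Big)_{k=1}^n .$$

*Proof sketch of Theorem 4.1.* As in Le et al., we separate the mass of a plan from its shape. The bound behind Theorem 3.1 applies to the shape directly, even if its marginals are neither Gaussian nor centered. Lemma 2.2 handles the marginal penalties. Appendix B.2 gives the details. ∎

## 5. Conclusion

The Gaussian entropic IGW formula follows from the trace inequality of the unregularized problem and the nonnegativity of one KL divergence. A regression identity links the two. A single rescaling accounts both for the threshold $\varepsilon/4$ and for unequal dimensions. The same bound classifies the optimal plans and gives the unbalanced formula.

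# Supplementary Materials

Appendix A proves Theorem 3.1 and its two lemmas. It does not depend on Appendix B, which proves Remark 3.2 and Theorem 4.1.

## A. Proofs for the main theorem

### A.1. Proof of Lemma 2.2

Let $\alpha_i=\lambda_i(W)-\lambda_{i+1}(W)\ge0$ and $\beta_j=\lambda_j(B)-\lambda_{j+1}(B)\ge0$, with $\lambda_{d+1}=0$. Then $W=\sum_i\alpha_iP_i$ and $B=\sum_j\beta_jQ_j$, where $P_i$ and $Q_j$ project orthogonally onto the spans of the first $i$ eigenvectors of $W$ and the first $j$ eigenvectors of $B$. Since $\operatorname{tr}(P_iQ_j)\le\min\{i,j\}$,
$$\operatorname{tr}(WB)\le\sum_{i,j}\alpha_i\beta_j\min\{i,j\}=\sum_k\Big(\sum_{i\ge k}\alpha_i\Big)\Big(\sum_{j\ge k}\beta_j\Big)=\sum_k\lambda_k(W)\lambda_k(B).\qquad∎$$

### A.2. Proof of Theorem 3.1

Put $\delta=\varepsilon/4$. By (1), the stated value follows if
$$F_\delta(\pi)\le\sum_{k=1}^n\Phi_\delta(a_kb_k)\tag{4}$$
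for all couplings, with equality at $\pi^*$. We prove (4) for every law $\pi$ with $A=\Sigma_\mu$ and $B=\Sigma_\nu$.

**Stretching.** Set $b_k=0$ for $n<k\le m$. Consider the polygonal path that visits $(0,0),(a_m,b_m),\dots,(a_1,b_1)$ and then continues to infinity in the direction $(1,1)$. By continuity, it contains a point $(s,t)$ with $st=\delta$. Both coordinates are non-decreasing along the path, so each $(a_k,b_k)$ is either at least $(s,t)$ in both coordinates or at most $(s,t)$ in both. Thus
$$\hat a_k=\max\{a_k,s\},\qquad \hat b_k=\max\{b_k,t\}$$
are positive non-increasing sequences with $\hat a_k\hat b_k=\max\{a_kb_k,\delta\}$.

Given $(X,Y)\sim\pi$, multiply each $X_i$ by $(\hat a_i/a_i)^{1/2}$ and each $Y_j$, $j\le n$, by $(\hat b_j/b_j)^{1/2}$. Then append coordinates $Y_j\sim\mathcal N(0,\hat b_j)$ for $n<j\le m$, independent of everything else. The resulting law $\hat\pi$ on $\mathbb R^m\times\mathbb R^m$ has second moment matrices $\hat A=\operatorname{diag}(\hat a_k)$ and $\hat B=\operatorname{diag}(\hat b_k)$.

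The same operations carry $p_\pi$ to $p_{\hat\pi}$. Invertible maps and common independent factors preserve KL divergence, so $\mathrm{KL}(\hat\pi\|p_{\hat\pi})=\mathrm{KL}(\pi\|p_\pi)$. Each entry of $K$ is multiplied by a factor at least $1$. Hence $F_\delta(\pi)\le F_\delta(\hat\pi)$.

**The bound.** Apply Lemma 3.3 to $\hat\pi$, and Lemma 2.2 to the trace in (3). This gives
$$F_\delta(\pi)\le F_\delta(\hat\pi)\le\delta\sum_{k=1}^m\Psi(\hat a_k\hat b_k/\delta)-2\delta\,\mathrm{KL}(\hat\pi\|q)=\sum_{k=1}^n\Phi_\delta(a_kb_k)-2\delta\,\mathrm{KL}(\hat\pi\|q),\tag{5}$$
which proves (4). Equality in (4) forces $\hat\pi=q$. In that case $\pi$, a linear image of $\hat\pi$, is a centered Gaussian.

**Attainment.** Under $\pi^*$, the pairs $(X_k,Y_k)$ and the remaining coordinates of $X$ are independent. The $k$-th pair is Gaussian with squared correlation $\rho_k^2=[1-\delta/(a_kb_k)]^+$, so its mutual information is $-\frac12\log(1-\rho_k^2)$. Therefore
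$$F_\delta(\pi^*)=\sum_{k=1}^n\big\{a_kb_k\rho_k^2+\delta\log(1-\rho_k^2)\big\}=\sum_{k=1}^n\Phi_\delta(a_kb_k).\tag{6}$$
This proves the theorem. ∎

### A.3. Proof of Lemma 3.3

Regress $Y$ on $\xi=A^{-1/2}X$. The coefficient and the residual are
$$G=\mathbb E[Y\xi^\top]=K^\top A^{-1/2},\qquad Z=Y-G\xi .$$
Take a polar decomposition $G=SO$, with $S$ positive semidefinite and $O$ orthogonal, and put $W=OAO^\top$. Since $\mathbb E[\xi\xi^\top]=\mathrm{Id}$, we have $\mathbb E[ZZ^\top]=B-GG^\top=B-S^2$. Therefore
$$\|K\|^2=\operatorname{tr}(GAG^\top)=\operatorname{tr}(WS^2)=\operatorname{tr}(WB)-\mathbb E[Z^\top WZ].\tag{7}$$

Let $q$ be the law of $(X,Y)$ under which $X\sim\mathcal N(0,A)$ and $Z\sim\mathcal N(0,\delta W^{-1})$ are independent. It is a nondegenerate centered Gaussian. In the ratio $dq/dp_\pi$ the density of $X$ cancels, and $\det W=\det A$, so
$$2\delta\log\frac{dq}{dp_\pi}(X,Y)=\delta\log\det(AB/\delta)+\delta\,Y^\top B^{-1}Y-Z^\top WZ .$$
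This quadratic function is $\pi$-integrable, and $\mathbb E_\pi[Y^\top B^{-1}Y]=d$. Consequently,
$$2\delta\,\mathrm{KL}(\pi\|p_\pi)=2\delta\,\mathrm{KL}(\pi\|q)+\delta\log\det(AB/\delta)+\delta d-\mathbb E_\pi[Z^\top WZ],\tag{8}$$
where the two divergences are finite or infinite together. Subtracting (8) from (7) cancels the residual term and leaves (3). ∎

## B. Proofs of the further results

### B.1. Proof of Remark 3.2

The listed couplings are optimal by orthogonal invariance. Conversely, let $\pi$ be optimal. Let $S,O,W$ be as in Appendix A.3 for $\hat\pi$, and let $\hat K$ be the cross-covariance of $\hat\pi$. Equality in (4) and (5) has three consequences.

(i) We have $\|\hat K\|=\|K\|$. Thus $\hat K=(K\ \ 0)$, and $K_{ij}\ne0$ only if $\hat a_i=a_i$ and $\hat b_j=b_j$.

(ii) We have $\hat\pi=q$. Comparing the two covariances of $Z$ gives $S^2=\hat B-\delta W^{-1}$.

(iii) Lemma 2.2 is an equality for $W$ and $\hat B$. Hence there is an orthonormal basis $(v_k)$ with $Wv_k=\hat a_kv_k$ and $\hat Bv_k=\hat b_kv_k$ (Theobald, 1975). Indeed, in Appendix A.1 we must have $\operatorname{tr}(P_iQ_j)=\min\{i,j\}$ whenever $\alpha_i\beta_j>0$, so one of these two ranges contains the other. The ranges with positive coefficients then form a chain, and any orthonormal basis adapted to this chain works.

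Put $u_k=O^\top v_k$, so that $\hat Au_k=\hat a_ku_k$. Let $r$ be the number of indices with $a_kb_k>\delta$. By (ii) and (iii),
$$\hat K=\hat A^{1/2}O^\top S=\sum_{k=1}^m\sqrt{\hat a_k\hat b_k-\delta}\;u_kv_k^\top=\sum_{k=1}^r\sqrt{a_kb_k-\delta}\;u_kv_k^\top .$$
For $k\le r$, we have $(\hat a_k,\hat b_k)=(a_k,b_k)$, and $u_k$ and $v_k$ lie in the column and row spaces of $\hat K$. By (i), they are supported on original coordinates that were not stretched. Thus $v_k\in\mathbb R^n$, $\Sigma_\mu u_k=a_ku_k$ and $\Sigma_\nu v_k=b_kv_k$.

Complete $(u_k)_{k\le r}$ and $(v_k)_{k\le r}$ to ordered orthonormal eigenbases of $\Sigma_\mu$ and $\Sigma_\nu$. The matrices $U$ and $V$ with these columns commute with $\Sigma_\mu$ and $\Sigma_\nu$, and $K=UK^*V^\top$. ∎

### B.2. Proof of Theorem 4.1

Write $\pi=w\bar\pi$ with $w\ge0$, where a bar denotes normalization to mass one. The definitions give
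$$\mathrm{KL}^\otimes(w\bar\alpha\|v\bar\beta)=2w^2\,\mathrm{KL}(\bar\alpha\|\bar\beta)+\mathrm{KL}(w^2\|v^2).$$
The objective therefore equals $f(w^2)+w^2\{\Upsilon(\bar\pi)-\Upsilon^*\}$, or $f(0)$ if $w=0$, where
$$\Upsilon(\bar\pi)=c(\bar\pi)+2\varepsilon\,\mathrm{KL}(\bar\pi\|\bar\mu\otimes\bar\nu)+2\tau\,\mathrm{KL}(\bar\pi_x\|\bar\mu)+2\tau\,\mathrm{KL}(\bar\pi_y\|\bar\nu).$$

**The shape.** We show that $\min\Upsilon=\Upsilon^*$. Suppose $\Upsilon(\bar\pi)<\infty$. Then both marginals have densities. They also have finite second moments, by the inequality $\mathbb E_P\varphi\le\mathrm{KL}(P\|Q)+\log\mathbb E_Qe^\varphi$ with $\varphi$ a small multiple of the squared norm. Thus the matrices $A$ and $B$ of $\bar\pi$ are positive definite. Let $x_k=\lambda_k(A)$ and $y_k=\lambda_k(B)$, and put
$$D(A,\Sigma_\mu)=2\,\mathbb E_{\bar\pi}\log\frac{d\mathcal N(0,A)}{d\bar\mu}(X)=\operatorname{tr}(A\Sigma_\mu^{-1})-m-\log\det(A\Sigma_\mu^{-1}).$$
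Define $D(B,\Sigma_\nu)$ likewise. Changing the reference measures gives
$$\begin{aligned}\Upsilon(\bar\pi)={}&c(\bar\pi)+2\varepsilon\,\mathrm{KL}(\bar\pi\|p_{\bar\pi})+(\tau+\varepsilon)\{D(A,\Sigma_\mu)+D(B,\Sigma_\nu)\}\\&+2\tau\{\mathrm{KL}(\bar\pi_x\|\mathcal N(0,A))+\mathrm{KL}(\bar\pi_y\|\mathcal N(0,B))\}.\end{aligned}\tag{9}$$

By (1), orthogonal invariance and (4) with $\delta=\varepsilon/2$, the sum of the first two terms is at least
$$\sum_{k=1}^m x_k^2+\sum_{k=1}^n y_k^2-2\sum_{k=1}^n\Phi_{\varepsilon/2}(x_ky_k).$$
Lemma 2.2, applied to $A$ and $a_m^{-1}\mathrm{Id}-\Sigma_\mu^{-1}$, gives $\operatorname{tr}(A\Sigma_\mu^{-1})\ge\sum_kx_k/a_k$. Hence $D(A,\Sigma_\mu)\ge\sum_k\Psi(x_k/a_k)$, and similarly for $B$. The second line of (9) is nonnegative, so
$$\Upsilon(\bar\pi)\ge\sum_{k=1}^n g(x_k,y_k;a_k,b_k)+\sum_{k=n+1}^m h(x_k;a_k)\ge\Upsilon^*.$$

For $\bar\pi^*$, the second line of (9) vanishes, and the two $D$ terms equal $\sum_k\Psi(x_k^*/a_k)$ and $\sum_k\Psi(y_k^*/b_k)$. The computation (6) does not use the ordering of the variances, so it applies to $\bar\pi^*$. Together with (1), this gives $\Upsilon(\bar\pi^*)=\Upsilon^*$.

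**The mass.** The function $f$ is continuous and convex on $[0,\infty)$. Its derivative
$$f'(z)=\Upsilon^*+(2\tau+\varepsilon)\log z-(\tau+\varepsilon)\log(m_\mu^2m_\nu^2)$$
vanishes at $z=w_*^2$. Hence the infimum equals $f(w_*^2)$ and is attained by $w_*\bar\pi^*$. ∎
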